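\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title[Surjectivity of the Hitchin morphism]{Surjectivity of the Hitchin morphism from the Dolbeault moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

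\begin{abstract}
We characterize the smooth complex projective varieties whose Dolbeault moduli space maps onto the spectral base of Chen and Ng\^o in every rank. This happens if and only if every spectral datum is, on a finite \'etale cover, pulled back from a product of curves and an abelian variety, and the fibrations over hyperbolic orbicurves satisfy a parity condition. The first condition alone is equivalent to surjectivity up to powers. This answers a question of Patel and Wei{\ss}mann, taken in all ranks at once. The obstruction comes from plurisubharmonic functions that measure the divergence of WKB series.
\end{abstract}

\maketitle

\section{Introduction}

The characteristic polynomial of a Higgs bundle of rank $r$ on a smooth projective variety $X$ lies in a closed subscheme $\mathscr{B}^r_X$ of the Hitchin base, the \emph{spectral base}. Its points are called \emph{spectral data}. Chen and Ng\^o conjectured that every spectral datum comes from a Higgs bundle \cite[Conjecture 5.2]{CN}. This is true for surfaces \cite{SS} and in rank two \cite{HL}, and false in general \cite{HLZ}.

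The Higgs bundles that correspond to local systems are those in the Dolbeault moduli space, so we consider
\[
h^r_X: M^r_{X,\mathrm{Dol}}\to \mathscr{B}^r_X .
\]
This map is surjective for curves. Patel and Wei{\ss}mann proved that it is surjective for hyperelliptic varieties \cite{PW1}, and then for a class of varieties that includes those with numerically trivial canonical divisor \cite{PW2}. It is not always surjective \cite[Example 3.4(5)]{HL}, and the introduction of \cite{PW2} asks for necessary and sufficient conditions on $X$.

In this paper, we give such conditions for surjectivity in all ranks. We do not treat the question for one fixed rank. Call a spectral datum \emph{elementary} if, on some finite \'etale cover of $X$, it is the pullback of a spectral datum along a morphism to a product of smooth projective curves and an abelian variety. For a fibration $f:X\to C$ over a curve, let $m_c$ be the greatest common divisor of the multiplicities in the fibre over $c$, and put $\Delta_f:=\sum_c(1-1/m_c)c$.

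\begin{theorem}[Theorem \ref{thm:exact}]\label{main1}
Let $X$ be a smooth complex projective variety. Then $h^r_X$ is surjective for all $r$ if and only if the following hold:
\begin{enumerate}[(a)]
\item Every spectral datum on $X$ is elementary.
\item For every finite \'etale cover $X'\to X$ and every fibration $f:X'\to C$ with $\deg(K_C+\Delta_f)>0$, the divisor $f^*(K_C+\Delta_f)$ is numerically equivalent to twice an integral divisor.
\end{enumerate}
\end{theorem}

Condition (b) does not follow from (a), see Remark \ref{rem:Q8}. It disappears if we allow powers of characteristic polynomials. Call a spectral datum \emph{realizable} if it lies in the image of $h^r_X$.

\begin{theorem}[Theorem \ref{thm:powers}]\label{main2}
The following are equivalent:
\begin{enumerate}[(i)]
\item Every spectral datum on $X$ has a realizable power.
\item Every spectral datum on $X$ becomes realizable on a finite \'etale cover.
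\item Every spectral datum on $X$ is elementary.
\end{enumerate}
\end{theorem}

Patel and Wei{\ss}mann show in \cite{PW1} that the image of $h^r_X$ contains the \emph{$1$-stratum}, that is, the polynomials which split into linear factors on an \'etale cover. We obtain a converse.

\begin{cor}[Corollary \ref{cor:stratum}]
Assume that no finite \'etale cover of $X$ maps onto a curve of genus at least $2$. Then $h^r_X$ is surjective for all $r$ if and only if $\mathscr{B}^r_X$ equals the $1$-stratum, as a set, for all $r$.
\end{cor}

These results rest on a theorem about a single Galois cover. Let $\pi:Y\to X$ be a possibly ramified Galois cover with group $G$, and let $W\subset H^0(Y,\pi^*\Omega^1_X)$ be a faithful subrepresentation. We call $g\neq 1$ a \emph{fibre reflection} if the elements of $(g^*-1)W$ are pulled back along one fibration of $Y$ over a curve, and each of them vanishes on a whole fibre.

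\begin{theorem}[Theorem \ref{thm:reflection}]\label{main3}
Assume that for every $\mu\in W$ the polynomial $\prod_{g\in G}(\xi-g^*\mu)$ has a realizable power. Let $N\subset G$ be the subgroup generated by the fibre reflections. Then $Y/N\to X$ is \'etale.
\end{theorem}

For $G=\mathbb{Z}/2$ and $\dim W=1$, this is the spectral form of Simpson's theorem that non-rigid Zariski dense local systems of rank two come from curves \cite{Sim91}. The general factorization theorems in higher rank, see \cite{Zuo}, allow targets of higher dimension. In Theorem \ref{main3} we obtain curves for every $G$.

\subsection*{Method of proofs}

A Higgs bundle in the Dolbeault moduli space deforms to an integrable $\hbar$-connection. Locally on $X$, the projector onto a group of eigenvalues lifts to a horizontal formal projector $P=\sum P_k\hbar^k$. Let $\rho_P$ be the radius of convergence of its Borel transform $\sum P_kz^k/k!$. Then $-\log\rho_P$ is plurisubharmonic jointly in the point of $X$ and in any holomorphic parameter. Moreover, $\rho_P$ is bounded below by a multiple of the spectral gap.

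To prove Theorem \ref{main3}, we fix a small ball in $X$ and move $\mu$ along a general line in $W$. If the two groups of eigenvalues never collide, then Liouville's theorem gives $\rho_P=\infty$, and this forces the projector to extend across the branch divisor. Since eigenvalues are covectors, a collision is usually a condition of codimension at least two on $\mu$. The exceptions come from fibrations and from reflecting hyperplanes in $W$. If $\rho_P$ tends to zero at such a hyperplane, a rescaled limit of $-\log\rho_P$ again produces a fibration. Theorem \ref{main2} follows after enlarging $W$ by auxiliary forms, and Theorem \ref{main1} follows from a computation of first Chern classes.

The formal projectors and their factorial bounds are classical \cite{Was,Nen}. It is a basic principle of the exact WKB method that Borel singularities move with the integrals of differences of eigenvalues \cite{Vor,Nik}. Lemmas \ref{lem:growth} and \ref{lem:lip} are coarse versions of this principle, which we prove directly. The use of Albanese quotients in Lemma \ref{lem:fibred} follows \cite{Sim93}, and Lemma \ref{lem:curve} is a variant of the arguments with the normal subgroup of a fibre in \cite{Sim91,Zuo}.

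\section*{Notation}

We work over $\C$. Varieties are irreducible, and $X$ is smooth and projective of dimension $n\geq1$. Covers are finite and normal. A \emph{fibration} is a surjective morphism with connected fibres from a normal projective variety to a smooth curve. We identify fibrations that have the same fibres. Numerical equivalence is denoted by $\equiv$.

A \emph{Dolbeault bundle} is a semistable Higgs bundle with vanishing rational Chern classes. These bundles form a tensor category equivalent to that of local systems, compatibly with pullback, and polystable bundles correspond to semisimple local systems \cite[Corollaries 1.3 and 3.10]{Sim92}. In particular, they are preserved by tensor products, direct sums and summands, pullbacks, and direct images along \'etale covers. The morphism $h^r_X$ is proper \cite[Theorem 6.11]{Sim94}.

We write psh for plurisubharmonic and allow the constant $-\infty$. On a normal complex space, a psh function extends across a nowhere dense analytic subset if it is locally bounded above there, or if the subset has codimension at least two \cite{GR}.

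\section{Spectral data and Galois families}

In this section, we describe spectral data by their roots and give criteria for a root to come from a curve. We also deform families of Dolbeault bundles to $\hbar$-connections.

\begin{definition}[Form]
Let $\pi:Y\to X$ be a Galois cover. A \emph{form} on $Y$ is a global section $\nu$ of $\pi^*\Omega^1_X$. Its value at $y$ is a covector at $\pi(y)$, and $Z(\nu)$ denotes the zero set of this section. Two forms are \emph{proportional} if they are linearly dependent over $\C(Y)$.
\end{definition}

A form induces a regular, hence closed, $1$-form on every resolution of $Y$. The spectral data of rank $r$ are the polynomials
\[
s=\xi^r-s_1\xi^{r-1}+\dots+(-1)^rs_r,\qquad s_i\in H^0(X,\Sym^i\Omega^1_X),
\]
which factor as $\prod_i(\xi-\lambda_i)$ with forms $\lambda_i$ on some Galois cover, see \cite[Sections 5 and 6]{CN}. Every datum is a product of irreducible ones. The roots of an irreducible datum form one Galois orbit, and a Higgs bundle with irreducible datum is stable. The datum of a direct image along an \'etale cover is the \emph{norm} of the original datum, that is, the product of its conjugates.

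\begin{lemma}\label{lem:product}
Let $A$ be an abelian variety and let $C_1,\dots,C_k$ be smooth projective curves. Every irreducible spectral datum on $A\times\prod C_j$ is the datum of an exterior tensor product of Dolbeault bundles on the factors, of rank one on $A$. In particular, every spectral datum on the product is realizable.
\end{lemma}

\begin{proof}
The roots sweep out an irreducible subvariety $Z\subset T^*A\times\prod T^*C_j$ which is finite over the base. Its images $Z_0\subset T^*A$ and $Z_j\subset T^*C_j$ are proper, hence finite over $A$ and $C_j$. Comparing dimensions gives $Z=\prod_{j\geq0} Z_j$. As $T^*A$ is trivial, $Z_0$ is the graph of a $1$-form. For $j\geq1$, push forward a line bundle from the normalization of $Z_j$, with degree chosen so that the direct image has degree zero, as in \cite{BNR}.
\end{proof}

\begin{definition}[Fibred form]
A form $\nu\neq0$ is \emph{fibred} if it is the pullback of a regular $1$-form along a fibration $f:Y\to C$ and $Z(\nu)$ contains a whole fibre of $f$.
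\end{definition}

The fibration depends only on $\nu$ up to proportionality.

\begin{lemma}\label{lem:fibred}
Let $\nu\neq0$ be a form on $Y$.
\begin{enumerate}[(i)]
\item If $Y\setminus Z(\nu)$ carries a non-constant psh function, then $\nu$ is fibred.
\item If $\nu$ is proportional to a form $\nu'\notin\C\nu$, then $\nu$ is fibred.
\item If $\nu$ becomes fibred on a larger Galois cover, then $\nu$ is fibred.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde Y\to Y$ be a resolution. Let $A_\nu$ be the quotient of its Albanese variety by the largest abelian subvariety on which $\nu$ vanishes. Then $\nu$ is pulled back from $A_\nu$, and $\widetilde Y\to A_\nu$ contracts every curve along which $\nu$ restricts to zero. This includes the curves contracted in $Y$ and those lying over $Z(\nu)$. So the map descends to $Y$, and its Stein factorization $f:Y\to S$ sends $Z(\nu)$ to a finite set $\Sigma$.

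(i) A psh function $u$ on $Y\setminus Z(\nu)$ is constant on connected compact analytic subsets. If $\dim S\geq2$, any two points of $S\setminus\Sigma$ lie on a connected complete curve in $S\setminus\Sigma$, so $u$ is constant. Suppose that $S$ is a curve and that no fibre lies in $Z(\nu)$. As $f$ is open, $S$ is covered by the images of finitely many open sets on which $u$ is bounded above. As $u$ is constant on the fibres over $S\setminus\Sigma$, it is bounded above on $f^{-1}(S\setminus\Sigma)$. Hence it extends to $Y$ and is constant.

(ii) Write $\nu'=\varphi\nu$. Both forms are closed, so $d\varphi\wedge\nu=0$. Thus $f$ contracts the level sets of $\varphi$, the variety $S$ is a curve, and $\varphi\in\C(S)$. The form $\nu=\nu'/\varphi$ vanishes on the fibre over any pole of $\varphi$.

(iii) On the larger cover, pull back from the base curve a non-constant function $\varphi$ whose only pole lies under a fibre contained in $Z(\nu)$. The sum of $|g^*\varphi|$ over the Galois group over $Y$ descends to an unbounded psh function on $Y\setminus Z(\nu)$. Now apply (i).
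\end{proof}

\begin{definition}[Galois family]
A \emph{Galois family} $(Y,G,W)$ consists of a Galois cover $Y\to X$ with group $G$ and a $G$-stable space of forms $W$ on which $G$ acts faithfully. Put $W_g:=(g^*-1)W$. An element $g\neq1$ is a \emph{fibre reflection} if the non-zero elements of $W_g$ are fibred and proportional to each other. We denote by $N$ the normal subgroup generated by the fibre reflections.
\end{definition}

Every $g\neq1$ is of exactly one of the following types:
\begin{enumerate}[(I)]
\item $W_g$ contains two forms that are not proportional.
\item $\dim W_g\geq2$, and all elements of $W_g$ are proportional.
\item $\dim W_g=1$.
\end{enumerate}
Elements of type (II) are fibre reflections by Lemma \ref{lem:fibred}(ii). Note that $\mu\mapsto g^*\mu-h^*\mu$ maps $W$ onto $W_{h^{-1}g}$.

\begin{definition}[$\hbar$-connection]
An \emph{$\hbar$-connection} on a complex manifold $M$ is a holomorphic vector bundle on a neighbourhood of $M\times\{0\}$ in $M\times\C$, together with an operator in the $M$-directions which in local frames reads
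\[
\hbar\, d+\Theta,\qquad \Theta=\sum_{j\geq0}\Theta_j\hbar^j,\qquad \hbar\, d\Theta+\Theta\wedge\Theta=0 .
\]
Here $\Theta$ is holomorphic in $(x,\hbar)$. At $\hbar=0$ we obtain a Higgs bundle $(E,\theta)$ with $\theta=\Theta_0$.
\end{definition}

\begin{lemma}\label{lem:family}
Let $(s_\tau)_{\tau\in\C}$ be realizable spectral data depending polynomially on $\tau$. Then there are a smooth algebraic curve $T$, a non-constant morphism $\tau:T\to\mathbb{A}^1$, and a holomorphic family of $\hbar$-connections on $X$ parametrized by $T$, whose Higgs bundle $E_t$ is a Dolbeault bundle with datum $s_{\tau(t)}$.
\end{lemma}

\begin{proof}
Let $k\subset\C$ be a countable algebraically closed field of definition for $X$ and the family. Choose $\tau_0\in\C\setminus k$ and a polystable Dolbeault bundle $(E,\theta)$ with datum $s_{\tau_0}$. Its harmonic metric gives the $\hbar$-connection $(\bar\partial+\hbar\theta^*,\hbar\partial+\theta)$, see \cite[Section 4]{Sim97}. By GAGA and Grothendieck's existence theorem, its completion is algebraic over $\C[[\hbar]]$. By Artin approximation for functors locally of finite presentation \cite[Theorem 1.12]{Art}, there is an algebraic $\hbar$-connection over an \'etale neighbourhood $S$ of $0\in\mathbb{A}^1$ with special fibre $(E,\theta)$.

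These data, including the marked point of $S$, are defined over a finitely generated $k[\tau_0]$-subalgebra $R\subset\C$. After localizing $R$, the map $S_R\to\mathbb{A}^1_R$ is \'etale and all Higgs bundles at $\hbar=0$ are semistable. Their Chern classes vanish, because $\Spec(R\otimes_k\C)$ is connected. Take for $T$ a smooth curve in this variety which dominates the $\tau$-line. Near the marked section, $S_T$ is biholomorphic to a neighbourhood of $T\times\{0\}$ in $T\times\C$.
\end{proof}

\section{The Borel radius of a spectral projector}

The goal of this section is Theorem \ref{thm:liouville}, a criterion for a local splitting of a Higgs bundle to extend across the discriminant. We fix an $\hbar$-connection of rank $r$ on a complex manifold $M$ of dimension $n$. Matrices carry the Hilbert--Schmidt norm.

\subsection{Formal projectors}

\begin{definition}[Borel radius]
Let $F=\sum F_k\hbar^k$ be a formal series with holomorphic matrix coefficients. Its \emph{Borel radius} $\rho_F(x)\in[0,\infty]$ is the supremum of the $\rho\geq0$ for which $\|F_k\|\rho^k/k!$ is bounded, uniformly in $k$, on some neighbourhood of $x$.
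\end{definition}

The function $\rho_F$ is lower semicontinuous, and it is infinite for convergent series. We have $\rho_{dF}\geq\rho_F$ and, since $\sum_j j!(k-j)!\leq3k!$,
\begin{equation}\label{eq:min}
\rho_{F+F'},\ \rho_{FF'}\ \geq\ \min(\rho_F,\rho_{F'}).
\end{equation}
So the Borel radius of a formal endomorphism is independent of the frame.

Suppose that $\rho_F>0$ everywhere. Then the psh functions $\frac1k\log(\|F_k\|/k!)$ are locally uniformly bounded above. By Hartogs' lemma,
\begin{equation}\label{eq:psh}
-\log\rho_F=\Big(\limsup_k\tfrac1k\log\tfrac{\|F_k\|}{k!}\Big)^*,
\end{equation}
where the star denotes upper semicontinuous regularization. Hence \emph{$-\log\rho_F$ is psh}.

\begin{definition}[Spectral projector]
The \emph{eigenvalues} of $\theta$ at $x$ are its joint eigenvalues in $T^*_xM$. A \emph{spectral projector} is a holomorphic idempotent $p$ commuting with $\theta$, such that at every point the eigenvalues on $\im p$ differ from those on $\ker p$. In local coordinates, the distance between these two sets is the \emph{gap} of $p$.
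\end{definition}

\begin{lemma}\label{lem:lift}
A spectral projector $p$ has a unique formal lift $P=p+P_1\hbar+\cdots$ with $P^2=P$ and $\hbar\,dP+[\Theta,P]=0$. Lifting preserves products, and sums of projectors with product zero. We have $\rho_P>0$. If the data depend holomorphically on $t\in T$, then so does $P$, and its Borel radius on $M\times T$ is positive.
\end{lemma}

\begin{proof}
Near a given point, choose coordinates such that $\partial=\partial/\partial z_1$ separates the distinct eigenvalues at that point. Choose a frame in which $p$ is a constant coordinate projection, and put $A=\Theta(\partial)$. Then $\ad A_0$ is invertible on the off-diagonal blocks. Hence successive gauge transformations $1+\hbar^kB_k$ make $A$ block diagonal.

In this formal gauge, a series $F$ is block diagonal whenever $\hbar\partial F+[A,F]$ is, as one sees from the lowest off-diagonal term of $F$. By integrability this applies to every component of $\Theta$, so the constant matrix $p$ is a horizontal lift. It also shows that every horizontal endomorphism commutes with this lift. Commuting idempotents that agree modulo $\hbar$ are equal. This gives uniqueness and the rules for products and sums.

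Return to the original frame. The defining equations give
\begin{align*}
[A_0,P_{k+1}]&=-\partial P_k-\sum_{j=1}^{k+1}[A_j,P_{k+1-j}],\\
pP_{k+1}+P_{k+1}p-P_{k+1}&=-\sum_{j=1}^kP_jP_{k+1-j}.
\end{align*}
The first determines the off-diagonal blocks of $P_{k+1}$, and the second determines the diagonal blocks. If $\kappa$ bounds the inverse of $\ad A_0$ on the off-diagonal blocks, then
\begin{equation}\label{eq:rec}
\|P_{k+1}\|\leq\kappa\|\partial P_k\|+2\kappa\sum_{j=1}^{k+1}\|A_j\|\|P_{k+1-j}\|+\sum_{j=1}^k\|P_j\|\|P_{k+1-j}\|.
\end{equation}

On a small polydisc of radius $R\leq1$ we have $\|A_j\|\leq C^j$ for $j\geq1$. Put $\delta=R-|z_1|$ and $a_k=\sup\delta^k\|P_k\|/k!$. Cauchy's estimate on discs of radius $\delta/(k+1)$ gives $\delta^{k+1}\|\partial P_k\|\leq e(k+1)!\,a_k$. By \eqref{eq:rec}, the $a_k$ with $k\geq1$ are bounded by the Taylor coefficients of the solution of
\[
a=\Big(e\kappa z+\frac{2\kappa Cz}{1-Cz}\Big)(a_0+a)+a^2,\qquad a(0)=0.
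\]
This solution is analytic by the implicit function theorem. So the $a_k$ grow at most exponentially, and $\rho_P>0$. All constants are locally uniform in a parameter.
\end{proof}

We denote lifts by the corresponding capital letters.

\subsection{Two estimates}

The constants in the next two lemmas depend only on the eigenvalues of $\theta$. This is essential later, as we have no control over the size of the $\Theta_j$ near the ends of $T$.

\begin{lemma}\label{lem:growth}
There is a constant $c=c(n,r)>0$ with the following property. Let $p$ be a spectral projector near a closed ball $B\subset\C^n$ with centre $x_1$ and radius $R$, with gap at least $\gamma>0$ on $B$. Then
\[
\rho_P(x_1)\geq\min_{\partial B}\rho_P+c\gamma R .
\]
In particular, $\rho_P(x_1)\geq c\gamma R$.
\end{lemma}

\begin{proof}
Choose $c$ such that for any $r^2$ covectors of norm at least $1$, there is a unit vector on which all of them have modulus at least $10c$. Put $\sigma=c\gamma$. We may assume $\rho_P(x_1)<\infty$. The function $\rho_P(x)+\sigma|x-x_1|$ attains its minimum on $B$ at some $x_0$, and it suffices to show that $x_0\in\partial B$. Suppose not, and put $\rho_0=\rho_P(x_0)$. Then
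\begin{equation}\label{eq:cone}
\rho_P(x)\geq\rho_0-\sigma|x-x_0|\quad\text{near }x_0.
\end{equation}

Choose a constant unit vector $\partial$ such that the eigenvalues of $A_0(x_0)$ on the two blocks differ by at least $10\sigma$. A constant block diagonal change of frame brings $A_0(x_0)$ arbitrarily close to a diagonal matrix. So \eqref{eq:rec} holds near $x_0$ with $\kappa=1/(8\sigma)$. On a closed ball $D$ of small radius $\delta$ about $x_0$, put
\[
w(x)=\rho_0+\sigma\delta/4-2\sigma|x-x_0|,\qquad b_k(x)=\|P_k(x)\|\,w(x)^k/k!.
\]
For small $\delta$ we have $0<w\leq\frac65\rho_0$ and $\|P_k\|\leq Ck!(\frac45\rho_0)^{-k}$ on $D$. Hence $b_k\leq C(3/2)^k$. Also $\|A_k\|w^k/k!\to0$ uniformly on $D$. On the shell $\delta/2\leq|x-x_0|\leq\delta$ we have $w<\rho_P$ by \eqref{eq:cone}, so there $b_k\leq C'$ for all $k$.

Put $M_k=\max_{j\leq k}\sup_Db_j$. Let $|x-x_0|\leq\delta/2$ and let $k$ be large. On the disc of radius $w(x)/(2\sigma(k+1))$ about $x$ in the direction $\partial$, we have $w^{-k}\leq e\,w(x)^{-k}$. Cauchy's estimate gives
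\[
\kappa\|\partial P_k(x)\|\,\frac{w(x)^{k+1}}{(k+1)!}\leq2e\kappa\sigma M_k=\frac e4M_k .
\]
In the quadratic terms of \eqref{eq:rec}, bound the factor of smaller index using $b_j\leq C(3/2)^j$, and the other factor using $M_k$. Together with the bound on the $A_j$, we obtain
\[
b_{k+1}(x)\leq M_k\Big(\frac e4+o(1)+C''\sum_{1\leq j\leq(k+1)/2}\Big(\frac32\Big)^j\binom{k+1}{j}^{-1}\Big).
\]
The $j$-th summand is at most $(3j/(2k+2))^j\leq(3/4)^j$, so the sum tends to zero by dominated convergence. Thus $M_{k+1}\leq\max(C',M_k)$ for large $k$, and the $M_k$ are bounded. It follows that $\rho_P(x_0)\geq w(x_0)>\rho_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $p$ and $q$ be spectral projectors on a ball $B\subset\C^n$ with $pq=p$. Assume that $\rho_Q>\rho_1>0$ on $B$, and that at each point the eigenvalues on $\im q$ have mutual distances less than $L$. Then $\min(\rho_P,\rho_1)$ is $L$-Lipschitz on $B$.
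\end{lemma}

\begin{proof}
The statement is local. Define an operator-valued series $\Lambda=\sum\Lambda_j\hbar^j$ by $\Lambda(F)=[\Theta,QFQ]$. Then $\rho_\Lambda>\rho_1$ and $\hbar\,dP+\Lambda(P)=0$. At a given point, $q$ and the components of $\theta$ commute, so they are arbitrarily close to diagonal in a suitable frame. Hence there are a small ball $D$ about this point and $\rho_2>L\operatorname{diam}D$ such that on $D$
\[
\|\Lambda_0\|\leq L,\qquad\|\Lambda_j\|\leq Cj!\rho_1^{-j},\qquad\|P_k\|,\|dP_k\|\leq Ck!\rho_2^{-k}.
\]
Here $\|\Lambda_j\|$ is the largest operator norm of $\Lambda_j(v)$ for a unit vector $v$.

Let $x(s)$, $0\leq s\leq\ell$, be a segment in $D$ with unit speed. Let $a>0$ satisfy $b:=a+L\ell<\rho_1$. Fix an integer $l$ and define weights by
\[
\sum_k\omega_k(s)z^k=e^{L(\ell-s)z}\sum_{i\leq l}\frac{(az)^i}{i!}.
\]
Then $\omega_k'=-L\omega_{k-1}$ and $(k+1)\omega_{k+1}\leq b\,\omega_k$. In particular, $\omega_{k+j}\leq\omega_kb^j/j!$. For fixed $l$ we have $\omega_k=O(k^l(L\ell)^k/k!)$. So the series $U(s)=\sum\omega_k(s)\|P_k(x(s))\|$ converges uniformly and may be differentiated termwise almost everywhere. The differential equation gives
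\[
\frac{d}{ds}\|P_k\|\leq L\|P_{k+1}\|+\sum_{j=1}^{k+1}\|\Lambda_j\|\|P_{k+1-j}\|.
\]
In $U'$, the terms $L\omega_k\|P_{k+1}\|$ cancel against the derivatives of the weights. Therefore
\[
U'\leq\sum_{j\geq1}\|\Lambda_j\|\frac{b^{j-1}}{(j-1)!}\,U\leq C'U,
\]
with $C'$ independent of $l$ and of the position of the segment. Integrating and letting $l\to\infty$ yields
\[
\sum_k\|P_k(x(\ell))\|\frac{a^k}{k!}\leq e^{C'\ell}\sum_k\|P_k(x(0))\|\frac{b^k}{k!}.
\]
Apply this to all nearby parallel segments. We find that $\rho_P(x(0))>b$ implies $\rho_P(x(\ell))\geq b-L\ell$, which is the claim.
\end{proof}

\subsection{Projectors of infinite radius}

\begin{lemma}\label{lem:continue}
Consider an $\hbar$-connection on $X$, and a spectral projector $p$ on a ball in $X$ with $\rho_P=\infty$. Then $p$ continues as a holomorphic section of $\End E$ along every path in $X$.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the Zariski open set where the number of distinct eigenvalues is maximal. Then $p$ continues as a spectral projector to the universal cover of $X^\circ$. There the psh function $-\log\rho_P$ equals $-\infty$ on an open set, hence everywhere. Let $B\subset X$ be a small ball, with a frame defined near its closure. It suffices to extend to $B$ any branch of $p$ at a point $x_0\in B\cap X^\circ$.

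Fix a connected compact subdomain $\Omega\ni x_0$ with smooth boundary in the universal cover of $B\cap X^\circ$, and fix $\rho>0$. On $\Omega$ we have $\|P_k\|,\|dP_k\|\leq C_\rho k!\rho^{-k}$ and $\|\Theta_j\|\leq C_0^{j+1}$. For a large integer $l$, set $\hbar=\rho/l$ and $\Pi_l=\sum_{k\leq l}P_k\hbar^k$. Then $\Pi_l-p=O(1/l)$. The terms of order at most $l$ in $\hbar\,d\Pi_l+[\Theta,\Pi_l]$ cancel. So its norm is at most a constant times
\[
\sum_{k\leq l}\frac{k!}{l^k}\Big(\frac{C_0\rho}{l}\Big)^{l-k}\leq e^{C_0\rho}\frac{l!}{l^l}=O(\sqrt l\,e^{-l}).
\]
Let $F_l$ be the endomorphism on $B$ which is horizontal for the flat connection $d+\Theta/\hbar$ and agrees with $\Pi_l$ at $x_0$. Gronwall's inequality gives
\[
\|F_l-\Pi_l\|=O(l^{3/2}e^{C_1l/\rho-l})\quad\text{on }\Omega,
\]
where $C_1$ does not depend on $\rho$. Choosing $\rho>C_1$, we get $F_l\to p$ uniformly on $\Omega$.

Thus $p$ is single-valued on $B\cap X^\circ$, and on each compact subset it is a uniform limit of holomorphic matrices on $B$. Every point of $B$ has a neighbourhood $\Delta\times\Delta'$, with $\Delta$ a disc, such that $\partial\Delta\times\overline{\Delta'}\subset X^\circ$. By the maximum principle the approximations converge on this neighbourhood, and their limit extends $p$.
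\end{proof}

\begin{theorem}\label{thm:liouville}
Consider a family as in Lemma \ref{lem:family}, a ball $B\subset X$, and spectral projectors $p_t$ on $B$ depending holomorphically on $t\in T$. Assume that
\[
\rho_{P_t}\geq c\,(1+|\tau(t)|)^a\quad\text{on }B
\]
for constants $a,c>0$. Then every $p_t$ continues holomorphically along every path in $X$.
\end{theorem}

\begin{proof}
Let $\rho_P$ be the Borel radius on $B\times T$, which is positive by Lemma \ref{lem:lift}. By \eqref{eq:psh}, the psh function $-\log\rho_P$ is at most $-\log c-a\log(1+|\tau|)$. A subharmonic function which is bounded above on an algebraic curve is constant. As $\tau$ is unbounded, $-\log\rho_P=-\infty$ on each $\{x\}\times T$. Since $\rho_{P_t}\geq\rho_P(\cdot,t)$, Lemma \ref{lem:continue} applies.
\end{proof}

\section{Ramification of Galois families}

In this section, we prove Theorem \ref{main3}. Fix a Galois family $(Y,G,W)$. For $\mu\in W$ put
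\[
s_\mu:=\prod_{g\in G}(\xi-g^*\mu),\qquad s^N_\mu:=\prod_{g\in N}(\xi-g^*\mu).
\]
The roots of $s_\mu$ at $\pi(y)$ are the covectors $\mu(gy)$.

Let $W^\circ\subset W$ be a dense Zariski open set of forms $\mu$ with trivial stabilizer and with the following property:
\begin{itemize}
\item[$(*)$] If $h^{-1}g$ has type (I) or (III), then all of $W_{h^{-1}g}$ vanishes on every prime divisor contained in $Z(g^*\mu-h^*\mu)$.
\end{itemize}
Such a set exists. For type (III) the property is automatic. For type (I), the values of $W_{h^{-1}g}$ span at least a plane on a dense open subset of $Y$. There a general member vanishes in codimension at least two, and the complement contains only finitely many prime divisors.

\subsection{Reflecting hyperplanes}

Let $g_0$ be of type (III), say $W_{g_0}=\C\alpha$. Let $H$ be the pointwise stabilizer of the hyperplane fixed by $g_0$. Then $W=W^H\oplus\C\alpha$, and $W_h=\C\alpha$ for all $1\neq h\in H$. Let $\mu_0\in W^H$ have stabilizer exactly $H$. Choose a $G$-stable dense Zariski open set $Y^\circ\subset Y$ on which $\pi$ is \'etale, $\alpha$ has no zeros, and $\mu_0(gy)\neq\mu_0(y)$ for all $g\notin H$.

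Let $\mu_i\in W^\circ$ converge to $\mu_0$, and consider $\hbar$-connections on $X$ whose Higgs fields have data $s_{\mu_i}^m$, for a fixed $m$. On any compact subset of $Y^\circ$, the covectors $\mu_i(gy)$ are pairwise distinct for large $i$. Let $p_i$ be the spectral projector for the eigenvalue $\mu_i(y)$, and let $\rho_i$ be the Borel radius of its lift.

\begin{lemma}\label{lem:wall}
Assume that $\alpha$ is not fibred. Then $\liminf_i\inf_K\rho_i>0$ for every compact set $K\subset Y^\circ$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, $\rho_i(y_i)\to0$ for some $y_i\to y_0\in Y^\circ$. We construct a non-constant psh function on $Y\setminus Z(\alpha)$, contradicting Lemma \ref{lem:fibred}(i).

\emph{Step 1: a non-constant psh function on $Y^\circ$.} Let $\epsilon_i>0$ be the modulus of the coefficient of $\alpha$ in $\mu_i$, so that $\epsilon_i\to0$. Let $q_i$ be the spectral projector for the eigenvalues $\mu_i(hy)$ with $h\in H$. Locally uniformly on $Y^\circ$ and for large $i$, the following hold:
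\begin{itemize}
\item The gap of $q_i$ is bounded below by a positive constant. By Lemma \ref{lem:growth}, so is $\rho_{Q_i}$.
\item The eigenvalues on $\im q_i$ have mutual distances $O(\epsilon_i)$.
\item The gap of $p_i$ is at least a positive constant times $\epsilon_i$.
\end{itemize}
By Lemma \ref{lem:lip} and the connectedness of $Y^\circ$, the $\rho_i$ tend to zero locally uniformly, and the $\rho_i/\epsilon_i$ are locally equi-Lipschitz. By Lemma \ref{lem:growth}, for a small coordinate ball $B$ with centre $y$ we have
\begin{equation}\label{eq:gain}
\rho_i(y)\geq\min_{\partial B}\rho_i+c\,\epsilon_i,
\end{equation}
with $c>0$ independent of $i$ and locally uniform in $y$.

Put $\kappa_i=\epsilon_i/\rho_i(y_0)$ and $v_i=(\rho_i-\rho_i(y_0))/\epsilon_i$. The $\kappa_i$ are bounded by \eqref{eq:gain}. Along a subsequence, $\kappa_i\to\kappa$ and $v_i\to v$ locally uniformly. By \eqref{eq:gain}, $v$ is not constant, and $1+\kappa v>0$. The psh functions
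\[
u_i=-\frac1{\kappa_i}\log\frac{\rho_i}{\rho_i(y_0)}=-\frac1{\kappa_i}\log(1+\kappa_iv_i)
\]
converge locally uniformly to $-\kappa^{-1}\log(1+\kappa v)$ if $\kappa>0$, and to $-v$ if $\kappa=0$. In both cases the limit $u$ is psh and not constant.

\emph{Step 2: a subgroup attached to a divisor.} Let $D\subset Y\setminus Y^\circ$ be a prime divisor not contained in $Z(\alpha)$. The elements $g$ such that $W_g$ vanishes on $D$ form a subgroup $G_D$. It contains the stabilizer of a general point of $D$. Let $N'$ be the normal subgroup generated by the elements of type (II), and put $J=N'G_D$. We claim that $H\cap J=1$.

Suppose that $1\neq h\in H$ equals $g'g$ with $g'\in N'$ and $g\in G_D$. On $W^{N'}$ we have $h^*=g^*$. If $h$ moved a form in $W^{N'}$, then $\alpha\in W_g$ would vanish on $D$. So $h$ fixes $W^{N'}$ pointwise. The spaces $W_k$ with $k$ of type (II) span a complement of $W^{N'}$, so $h$ moves some $\nu$ in one such $W_k$. Since $\dim W_k\geq2$, it also fixes some $0\neq\nu_0\in W_k$. Both $\nu$ and $h^*\nu$ are proportional to $\nu_0$, and hence so is $\alpha$. But $\nu_0\notin\C\alpha$, so $\alpha$ is fibred by Lemma \ref{lem:fibred}(ii). This contradiction proves the claim.

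\emph{Step 3: $u$ is bounded above near a general point $y_1\in D$.} Choose a small polydisc $U$ about $\pi(y_1)$ with $U\setminus\pi(Y^\circ)=\{z_1=0\}$. Let $V$ be the component of $\pi^{-1}(U)$ containing $y_1$. For $y\in V$, let $p_i'$ be the projector for the eigenvalues $\mu_i(gy)$ with $g\in J$. This set depends only on $\pi(y)$, because $J$ contains the stabilizer of $y_1$.

For $h\in J$ and $g\notin J$, the element $h^{-1}g$ has type (I) or (III) and does not lie in $G_D$. By $(*)$, the divisors in $Z(g^*\mu_i-h^*\mu_i)$ belong to a fixed finite list which does not include $D$. We may assume that they miss $V$. Thus $p_i'$ is a spectral projector on the complement of a subset of codimension at least two in $U$, and $-\log\rho_{P_i'}$ extends to a psh function on $U$.

Let $U'$ be a smaller concentric polydisc, and let $K\subset Y^\circ$ be the full preimage of its distinguished boundary. For large $i$, on this boundary $p_i'$ is a sum of the projectors $p_i(gy)$. By \eqref{eq:min} and the maximum principle,
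\[
\rho_{P_i'}\geq\min_K\rho_i\quad\text{on }U'.
\]
Now fix $y\in V\cap Y^\circ$ over $U'$. By Step 2, $p_i=q_ip_i'$ near $y$ for large $i$. As $\rho_{Q_i}(y)$ is bounded below and $\min_K\rho_i\to0$, we get $\rho_i(y)\geq\min_K\rho_i$ for large $i$. Hence $u(y)\leq\max_Ku$.

So $u$ extends to $Y\setminus Z(\alpha)$ outside a subset of codimension at least two, and therefore to all of $Y\setminus Z(\alpha)$.
\end{proof}

\subsection{The ramification is generated by fibre reflections}

\begin{theorem}\label{thm:reflection}
Let $(Y,G,W)$ be a Galois family such that $s_\mu$ has a realizable power for every $\mu\in W$. Then $Y/N\to X$ is \'etale, and $s^N_\mu$ has a realizable power on $Y/N$ for every $\mu\in W$.
\end{theorem}

\begin{proof}
We may assume $W\neq0$. By properness, the set of $\mu$ for which $s_\mu^m$ is realizable is Zariski closed. These sets cover $W$, so one $m$ works for all $\mu$.

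Take a general line $\mu(\tau)=\mu'+\tau\mu''$ in $W$. It meets $W^\circ$, and it meets each reflecting hyperplane in one point, whose stabilizer is the pointwise stabilizer of the hyperplane. Apply Lemma \ref{lem:family} to $s^m_{\mu(\tau)}$, and shrink $T$ so that it maps into $W^\circ$. Call $\tau_0$ a \emph{wall} if $\mu(\tau_0)$ is fixed by an element of type (III) outside $N$. Lemma \ref{lem:wall} applies at each of the finitely many walls. Choose a small ball $B$ about a general point of $Y$, contained in all the corresponding sets $Y^\circ$, and identify it with its image in $X$.

Let $h\in N$ and $g\notin N$. Then $h^{-1}g$ has type (I) or (III). In the first case, $g^*\mu'-h^*\mu'$ and $g^*\mu''-h^*\mu''$ are linearly independent at every point of $\overline B$. In the second case, $g^*\mu(\tau)-h^*\mu(\tau)$ equals $\tau-\tau_0$ times a form without zeros on $\overline B$, where $\tau_0$ is a wall. Therefore the projector $p_t$ for the eigenvalues $h^*\mu(\tau(t))$, $h\in N$, is a spectral projector on $B$ for all $t\in T$. Outside any neighbourhood of the walls, its gap is at least a constant times $1+|\tau|$.

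Away from the walls we apply Lemma \ref{lem:growth}. Along a sequence with $\tau(t)$ tending to a wall, we apply Lemma \ref{lem:wall} and \eqref{eq:min}. Together they give $\rho_{P_t}\geq c(1+|\tau(t)|)$ on a smaller ball, for all $t\in T$. By Theorem \ref{thm:liouville}, every $p_t$ continues along every path in $X$.

Fix $t$ and put $\mu=\mu(\tau(t))$. Let $Y'\subset Y$ be the open set where $\pi$ is \'etale and the $\mu(gy)$ are distinct. On $Y'$, the continuation $p_t(y)$ is the projector for $\{\mu(hy):h\in N\}$. So $p_t(gy)=p_t(y)$ if and only if $g\in N$. Suppose that $g$ fixes a point of $Y$. By normality, there is a path in $Y'$ from some $y$ to $gy$ which stays close to this point. Its image is a contractible loop in $X$, so $g\in N$ by the monodromy theorem. Hence $G/N$ acts freely on $Y/N$, and $Y/N\to X$ is \'etale.

The continuation of $p_t$ is now a holomorphic idempotent of the pullback of $E_t$ to $Y/N$. Its image is a Dolbeault bundle with datum $(s^N_\mu)^m$. Thus $(s^N_\mu)^m$ is realizable for a Zariski dense set of $\mu$, and by properness for all $\mu$.
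\end{proof}

\section{Surjectivity of the Hitchin morphism}

In this section, we prove Theorems \ref{main1} and \ref{main2}. We first study spectral data attached to one fibration. We then show that, under our hypothesis, the fibrations appearing in a Galois family act independently.

\subsection{Spectral data attached to a fibration}

Let $f:X\to C$ be a fibration with general fibre $F$. The divisor $f^*(K_C+\Delta_f)$ is integral, and we denote its line bundle by $L_f$. If $z$ is a local coordinate at $c\in C$, then $L_f$ is the subsheaf of $\Omega^1_X$ locally generated by $d(f^*z)^{1/m_c}$. So $L_f$ is compatible with \'etale pullback followed by Stein factorization.

Let $\Phi\subset\pi_1(X)$ be the image of $\pi_1(F)$. It is a normal subgroup, and $\pi_1(X)/\Phi$ is the orbifold fundamental group of $(C,\Delta_f)$, see \cite[Section 4]{Cat}. This group has a torsion-free normal subgroup of finite index. On the corresponding \'etale cover $\widetilde X$, the induced fibration $\tilde f:\widetilde X\to\widetilde C$ satisfies $\pi_1(\widetilde X)/\Phi=\pi_1(\widetilde C)$. If $\deg(K_C+\Delta_f)>0$, then $\widetilde C\to C$ is Galois with the same group as $\widetilde X\to X$, and has ramification index $m_c$ over each $c$.

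\begin{lemma}\label{lem:curve}
Let $s$ be a spectral datum with a realizable power, whose roots restrict to zero on the general fibre of $f$. Then on some \'etale cover, $s$ is pulled back from the base of the induced fibration. In particular, $s_i\in H^0(X,L_f^i)$ for all $i$.
\end{lemma}

\begin{proof}
Near a smooth fibre we have $s_i=\varphi_i\,dz^i$ with $\varphi_i$ holomorphic, hence constant on fibres. So the distinct roots of $s$ are pullbacks of the branches $\omega_a$ of a multivalued meromorphic form on $C$. We must show that they are locally bounded on the base, after passing to an \'etale cover.

Let $(E,\theta)$ be a polystable Dolbeault bundle realizing a power of $s$, with local system $\V$. By Clifford's theorem, $\V$ is semisimple as a representation of $\Phi$. Passing to an \'etale cover, we may assume that $\pi_1(X)$ preserves its isotypic components and that $\pi_1(X)/\Phi=\pi_1(C)$. We treat each component separately, so that $\End_\Phi(\V)$ is a matrix algebra.

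The local system $\End_\Phi(\V)\subset\End(\V)$ is pulled back from $C$. It corresponds to a Higgs subbundle $f^*\cA\subset\End E$, where $\cA$ is a Dolbeault bundle on $C$. At a general $c\in C$, the fibre $\cA_c$ is the matrix algebra of Higgs endomorphisms of $E_{\mid F}$. It contains the spectral projectors $p_a$ of $\theta$ along $F$. Each $p_a\cA_cp_b$ is non-zero, and $\ad\theta$ acts on it with the single eigenvalue $\omega_a-\omega_b$. So all differences $\omega_a-\omega_b$ are eigenvalues of $\cA$, and are locally bounded on $C$. The regular $1$-form $\tr\theta$ vanishes on the fibres, so it also comes from $C$. Hence each $\omega_a$ is locally bounded.
\end{proof}

\subsection{Surjectivity up to powers}

\begin{lemma}\label{lem:decouple}
The roots of any spectral datum lie in a Galois family $(Y,G,W)$ with the following properties. Let $f_1,\dots,f_k$ be the fibrations of its fibre reflections. Let $N_j$ be generated by the fibre reflections with fibration $f_j$, and let $V_j$ be the sum of their spaces $W_g$. Then $N$ preserves every $f_j$, the group $N_i$ acts trivially on $V_j$ for $i\neq j$, and
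\[
W=W^N\oplus V_1\oplus\dots\oplus V_k,\qquad N=N_1\times\dots\times N_k .
\]
\end{lemma}

\begin{proof}
Let $Y_0$ be the smallest Galois cover over which the datum splits, and let $W_0$ be the span of the roots. For each fibration $f:Y_0\to C_0$ of a fibre reflection of this family, choose a form $\nu\in W_0$ fibred by $f$. Choose a function $\varphi$ on $C_0$ which has a simple zero, and whose only pole lies under a fibre contained in $Z(\nu)$. For a large prime $\ell\geq5$, the section $\varphi\nu^\ell$ is regular. So $\nu'=\varphi^{1/\ell}\nu$ is a form on a larger cover.

Let $Y\to X$ be the Galois cover generated by $Y_0$ and all these $\varphi^{1/\ell}$. Let $W$ be spanned by $W_0$ and the conjugates of the forms $\nu'$. This is a Galois family. We use the same names for the induced fibrations of $Y$, which form a $G$-stable set.

Let $g$ be a fibre reflection of $(Y,G,W)$. If $g$ acts non-trivially on $Y_0$, it induces a fibre reflection there by Lemma \ref{lem:fibred}(iii). Otherwise it multiplies a conjugate of some $\nu'$ by a non-trivial root of unity. In both cases its fibration belongs to our set. Hence for each $f_j:Y\to C$ we have a form $\nu'=f_j^*\omega$ in $W$ as above.

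The form $\omega$ is not pulled back from an elliptic curve. Indeed, on the cyclic cover of $C_0$ defined by $\varphi^{1/\ell}$, its periods form a non-zero $\mathbb{Z}[e^{2\pi i/\ell}]$-module, which is not discrete in $\C$. Its periods on $C$ form a subgroup of finite index.

Suppose that a fibre reflection $g$ does not preserve $f_j$. Then the morphism $(f_j,f_j\circ g):Y\to C\times C$ is surjective. The form $\beta=\mathrm{pr}_2^*\omega-\mathrm{pr}_1^*\omega$ pulls back to $g^*\nu'-\nu'$, which is fibred. So $C\times C$ is covered by curves on which $\beta$ restricts to zero. The map $C\times C\to A_\beta$ from the proof of Lemma \ref{lem:fibred} therefore has one-dimensional image. It has the form $(x,x')\mapsto a_1(x)+a_2(x')$ with $a_1,a_2$ non-constant. Hence $a_1(C)$ is invariant under infinitely many translations and is an elliptic curve. As $\omega$ is pulled back along $a_1$, this is a contradiction.

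So $N$ preserves every $f_j$. If $g$ has fibration $f_i$ and $\nu\in V_j$ with $j\neq i$, then $g^*\nu-\nu$ is pulled back along both $f_i$ and $f_j$, and is therefore zero. For a $G$-invariant Hermitian product, $V_j$ is the orthogonal complement of $W^{N_j}$. So the $V_j$ are mutually orthogonal, and both decompositions follow.
\end{proof}

\begin{theorem}\label{thm:powers}
The following are equivalent:
\begin{enumerate}[(i)]
\item Every spectral datum on $X$ has a realizable power.
\item Every spectral datum on $X$ becomes realizable on an \'etale cover.
\item Every spectral datum on $X$ is elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:product} gives (iii)$\Rightarrow$(ii). Taking direct images gives (ii)$\Rightarrow$(i).

Assume (i), let $s$ be a spectral datum, and choose a Galois family as in Lemma \ref{lem:decouple}. By Theorem \ref{thm:reflection}, $X'=Y/N$ is \'etale over $X$. On $X'$, the datum $s$ is a product of data whose roots form one $N$-orbit. Write a root as $\lambda=\eta+\sum\nu_j$ with $\eta\in W^N$ and $\nu_j\in V_j$. Then $\eta$ is a regular $1$-form on $X'$, and
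\begin{equation}\label{eq:orbit}
N\lambda=\eta+N\nu_1+\dots+N\nu_k,
\end{equation}
where each element has a unique such expression. Put $t_j=\prod_{\nu\in N\nu_j}(\xi-\nu)$. The fibration $f_j$ descends to $X'$, and $t_j$ has a realizable power on $X'$ by Theorem \ref{thm:reflection}. By Lemma \ref{lem:curve}, $t_j$ is pulled back from a curve on some \'etale cover. Pass to a common \'etale cover for all $j$ and all orbits. By \eqref{eq:orbit}, $s$ is then pulled back from the product of these curves with the Albanese variety of $X'$.
\end{proof}

\subsection{The parity condition}

\begin{theorem}\label{thm:exact}
The morphism $h^r_X$ is surjective for all $r$ if and only if conditions (a) and (b) of Theorem \ref{main1} hold.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Assume (a) and (b). It suffices to realize an irreducible datum $s$. As (a) implies condition (i) of Theorem \ref{thm:powers}, we may use the notation and the conclusions of its proof. Let $G_\lambda$ be the stabilizer of the root $\lambda$, and put $G'=NG_\lambda$. Then $s$ is the norm of the datum $s'$ with roots $N\lambda$ on the \'etale cover $Y/G'$. So it suffices to realize $s'$.

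The group $G'$ fixes $\eta$, and it permutes the data $t_j$ in the same way as the fibrations $f_j$. Let $G'_j\supset N$ be the stabilizer of $f_j$ in $G'$. On $Y/G'_j$ we obtain a fibration $f$ and the irreducible datum $t_j$, say of rank $d$. Its coefficients are sections of powers of $L_f$, by Lemma \ref{lem:curve} applied on $Y/N$. If $\nu_j=0$, then the trivial line bundle realizes $t_j$. Otherwise $\deg(K_C+\Delta_f)\geq0$. So $L_f\equiv2M$ for a line bundle $M$, by (b) if the degree is positive and trivially if it is zero. As in \cite{Hit}, the companion matrix of $t_j$ defines a Higgs field on
\[
M^{d-1}\otimes(\cO\oplus L_f^{-1}\oplus\dots\oplus L_f^{1-d}).
\]
This Higgs bundle is stable, because $t_j$ is irreducible. Its rational Chern classes vanish, because its first Chern class does and $c_1(L_f)^2=0$ rationally. The tensor product of its conjugates, indexed by the cosets of $G'_j$ in $G'$, descends to a Dolbeault bundle on $Y/G'$. Take the tensor product of these bundles over the $G'$-orbits of indices $j$, and tensor with $(\cO,\eta)$. By \eqref{eq:orbit}, the result realizes $s'$.

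\emph{Necessity.} Assume that all $h^r_X$ are surjective. Then (a) holds by Theorem \ref{thm:powers}. Let $f:X'\to C$ be as in (b). We may replace $X'$ by the quotient of its Galois closure over $X$ by the stabilizer of the fibration, since $L_f$ is pulled back from there. Then for general $x\in X$, the conormal lines of $f$ at the points $x_1,\dots,x_d\in X'$ over $x$ are pairwise distinct in $T^*_xX$.

Let $m$ be the least common multiple of the $m_c$. The numerical class $F/m$ is integral, because all $F/m_c$ are. If $m$ is odd, then
\[
m\deg(K_C+\Delta_f)=m(2g(C)-2)+\sum_c(m-m/m_c)
\]
is even, and we are done. So let $m$ be even. Choose an odd multiple $r$ of $m$ such that $r(K_C+\Delta_f)$ is very ample. Let $\sigma_\tau=\sigma'+\tau\sigma''$ be a general line of sections of this divisor. Let $s_\tau$ be the norm to $X$ of the datum $\xi^r-\sigma_\tau$ on $X'$.

We first show that $\xi^r-\sigma_\tau$ is realizable on $X'$ for general $\tau$. For $x$ in a small general ball, the points $[\sigma':\sigma''](f(x_i))\in\mathbb{P}^1$ are pairwise distinct. The roots of $s_\tau$ belonging to different $x_i$ lie on different lines. So the projector for the roots belonging to $x_1$ has gap at least $c(1+|\tau|)^{1/r}$. By Lemmas \ref{lem:family} and \ref{lem:growth} and Theorem \ref{thm:liouville}, it continues to a holomorphic idempotent over $X'$. Its image is a Dolbeault bundle $(E,\theta)$ on $X'$ with datum $\xi^r-\sigma$. Here we may take $\sigma=\sigma_\tau$ to have simple zeros, all lying under smooth fibres.

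The cover $\xi^r=\sigma$ is totally ramified along a fibre. So it is irreducible and has no non-trivial \'etale subcover. Hence the local system $\V$ of $E$ is irreducible and is not induced from a proper subgroup of finite index. By Clifford's theorem, $\V$ is isotypic under $\Phi$. The $r$ spectral projectors along $F$ split $E_{\mid F}$ into Higgs line bundles, so $\Phi$ acts on $\V$ by scalars.

Let $\tilde f:\widetilde X\to\widetilde C$ be the cover of $f$ described before Lemma \ref{lem:curve}, with Galois group $\Gamma$. Then $\End E$ pulls back to $\tilde f^*\cA$ for a $\Gamma$-equivariant Azumaya algebra $\cA$ on $\widetilde C$. As $\theta$ is traceless and $\ad\theta$ comes from $\widetilde C$, the field $\theta$ comes from an invariant section $\theta_0$ of $\cA\otimes K_{\widetilde C}$ with $\theta_0^r=\sigma$. By Tsen's theorem for $\C(C)$, the bundle of full flags of $\cA$ has a $\Gamma$-invariant rational section. It is regular because $\widetilde C$ is a smooth curve. We obtain a full flag in $E$ with graded pieces $M_1,\dots,M_r$, such that each $M_i\otimes M_1^{-1}$ comes from a $\Gamma$-equivariant line bundle $\mathcal{M}_i$ on $\widetilde C$.

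At a point over $c$ with $m_c>1$, the matrix $\theta_0$ is invertible. A generator of the stabilizer acts on the fibre of $\cA$ by conjugation, and multiplies $\theta_0$ by a primitive $m_c$-th root of unity. Hence each character of the stabilizer occurs exactly $r/m_c$ times among the fibres of the $\mathcal{M}_i$. The same holds for the bundles $K_{\widetilde C}^i$ with $0\leq i<r$. Therefore $\bigotimes_i\mathcal{M}_i$ and $K_{\widetilde C}^{r(r-1)/2}$ differ by the pullback of a line bundle on $C$, say of degree $b$. Since $c_1(E)=0$,
\[
rM_1+\frac{r(r-1)}2L_f+bF\equiv0,
\qquad\text{so}\qquad
\frac rm(r-1)L_f\equiv-2\Big(\frac rmM_1+b\frac Fm\Big).
\]
The integer $\frac rm(r-1)$ is odd. Thus $L_f$ is numerically divisible by $2$.
\end{proof}

\begin{cor}\label{cor:stratum}
Assume that no \'etale cover of $X$ maps onto a curve of genus at least $2$. Then $h^r_X$ is surjective for all $r$ if and only if every spectral datum splits into linear factors on an \'etale cover.
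\end{cor}

\begin{proof}
Condition (b) is empty, since $\deg(K_C+\Delta_f)>0$ would give $g(\widetilde C)\geq2$. Spectral data on curves of genus at most one split, and all maps from \'etale covers to other curves are constant. By Lemma \ref{lem:product}, elementary data therefore split on an \'etale cover. Conversely, a split datum is pulled back from the Albanese variety.
\end{proof}

\begin{remark}\label{rem:Q8}
Surjectivity does not descend along \'etale covers. Let $C_1\to C$ be the cover of an elliptic curve, with quaternion Galois group $Q_8$, obtained by sending the standard generators of the fundamental group of $C$ minus a point to $i$ and $j$. It has one branch point, of index $2$, so $\deg K_{C_1}=4$. Let $Q_8$ act freely on a curve $C_2$, and put $X=(C_1\times C_2)/Q_8$. Then $X$ satisfies (a).

Let $f:X\to C$ be the projection, and suppose $L_f\equiv2M$. The pullback of $M$ has the form $M_1\boxtimes M_2$, where $M_1$ has degree $2$ and $Q_8$-invariant isomorphism class. Since $H^2(Q_8,\C^*)=0$, the bundle $M_1$ is linearizable, and so it is given by an invariant divisor. But all orbits in $C_1$ have $4$ or $8$ points. Hence (b) fails. So $h^r_X$ is not surjective for some $r$, although $h^r_{C_1\times C_2}$ is surjective for all $r$.
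\end{remark}

\end{document}
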